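# Short proofs of the sharp radial Hardy–Rellich inequalities on Cartan–Hadamard manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** V. H. Nguyen proved sharp weighted $L^p$ Hardy–Rellich inequalities of every order for radial derivatives on Cartan–Hadamard manifolds, including critical cases and curvature remainders. We deduce all of them from one substitution and a two-line inequality on the real line. One family of test functions proves all the sharpness statements. We also prove his comparison of the radial and full Laplacians on hyperbolic space by completing a square. This gives the exact range of power weights for that comparison.

## 1. Statements and earlier work

Let $M$ be a complete, simply connected manifold of dimension $n\ge2$ with sectional curvature at most $-b\le0$. Let $(r,\theta)\in(0,\infty)\times S$, where $S=S^{n-1}$, be polar coordinates about a point $o$. Put $B=\{r<1\}$. Functions are real-valued. Write
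$$dV=r^{n-1}J\,dr\,d\theta,\qquad \kappa=r\,\partial_r\log J .$$

We use two textbook facts [GHL]. First, $J$ is the volume density in normal coordinates, so it is smooth and positive on $[0,\infty)\times S$, with $J(0,\theta)=1$. Second, the Bishop–Günther comparison gives
$$\kappa\ge(n-1)\big(\sqrt b\,r\coth(\sqrt b\,r)-1\big)\ge0, \tag{1}$$
where the middle term is $0$ if $b=0$.

The radial Laplacian and the radial derivatives are
$$L=\partial_r^2+\frac{n-1+\kappa}{r}\,\partial_r,\qquad D_{2l}=L^l,\qquad D_{2l+1}=\partial_rL^l .$$
Given an integer $k\ge1$, an exponent $1<p<\infty$ and $\beta\in\mathbb R$, put
$$a=\frac{n-\beta}p-k,\qquad \gamma=\frac{p-1}p,\qquad 
c_j=\begin{cases}a+j,&j\text{ even},\\ n-1-a-j,&j\text{ odd},\end{cases}\qquad C=\prod_{j=1}^{k-1}c_j .$$

**Theorem 1.** *Let $\beta\le n-kp$. Assume $\beta>n(1-p)$ if $k$ is even, and $\beta>n-(n+1)p$ if $k\ge3$ is odd. Equivalently, assume $a\ge0$ and $c_1,\dots,c_{k-1}>0$.*

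*(i) If $\beta<n-kp$, then for all $f\in C_c^\infty(M)$,*
$$\int_M\frac{|D_kf|^p}{r^\beta}\,dV\ge(aC)^p\int_M\Big(1+\frac\kappa a\Big)\frac{|f|^p}{r^{\beta+kp}}\,dV .$$

*(ii) If $\beta=n-kp$, then for all $f\in C_c^\infty(B)$,*
$$\int_B\frac{|D_kf|^p}{r^\beta}\,dV\ge(\gamma C)^p\int_B\Big(1+\frac\kappa\gamma\log\frac1r\Big)\frac{|f|^p}{r^n(\log\frac1r)^p}\,dV .$$

*On every $M$, the constants $(aC)^p$ and $(\gamma C)^p$ are best possible, even if the terms containing $\kappa$ are dropped.*

This is the main result of Nguyen [N, §§3–4]. Section 3 below matches it with his statements. His other principal result is contained in the next theorem.

**Theorem 2.** *On hyperbolic space $\mathbb H^n$ of curvature $-1$, with $n\ge2$, the inequality*
$$\int |Lf|^2r^{-\beta}\,dV\le\int|\Delta f|^2r^{-\beta}\,dV \tag{2}$$
*holds for all $f\in C_c^\infty(\mathbb H^n)$ if and only if*
$$n=3,\quad -2-\sqrt5\le\beta\le0,\qquad\text{or}\qquad n\ge4,\quad |\beta+2|\le\sqrt{(n-1)^2+1}. \tag{3}$$
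*In these cases equality holds exactly when $f$ is radial.*

### Earlier proofs

For the full gradient and Laplacian, inequalities of this kind go back to Davies–Hinz [DH] in $\mathbb R^n$. On manifolds they are due to Carron [C], Kombe–Özaydin [KO] and Yang–Su–Kong [YSK].

Nguyen's proof of Theorem 1 uses three separately derived remainder identities. It has five test-function arguments for $k\le2$, two of them only sketched. The details for $k\ge3$, including sharpness, are left to the reader.

Later work gives efficient methods for parts of the theorem or for related inequalities:

- Bessel pairs [FLLM] and Riccati pairs [KKPZ] treat first-order inequalities.
- The convexity method of [FKK] treats the full Laplacian.
- The radial identities of [BGR] treat $k=p=2$ on $\mathbb H^n$.

I know of no proof of all of Theorem 1 other than Nguyen's.

Nguyen proved (2), with its equality case, for $n\ge3$ and $-2<\beta\le n-4$ [N, Theorem 5.2]. He expands $f$ in spherical harmonics, proves an auxiliary weighted Hardy inequality, and checks the sign of every coefficient of a power series. Short proofs of the unweighted Euclidean analogue appear in [MOW, BMO, H].

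### What is new

1. Absorbing $J^{1/p}$ into the unknown turns the Hardy step, the Rellich step and the critical step into the same unweighted inequality on $\mathbb R$. The curvature remainders come with it.
2. One test family proves sharpness for every order, in both the subcritical and critical cases. It never requires expanding $D_kf$.
3. One completed square replaces the three stages of Nguyen's proof of (2). The exact range (3) is, to my knowledge, new.

The basic tools are classical. The logarithmic variable is the Emden–Fowler substitution, used for Euclidean Rellich inequalities in [CM, Mu]. The tangent-line inequality is the usual convexity step in Hardy inequalities, as in [N, KKPZ], and iteration over the order is as in [DH]. In Section 4, the use of angular derivatives and of the spectral gap of the sphere follows the Euclidean arguments of [MOW, BMO]. The square completed there is the one underlying the Poincaré–Hardy inequality [BGG, FLLM].

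## 2. Proof of Theorem 1

**Lemma.** *Let $c>0$, let $q\ge0$ be continuous on $\mathbb R$, and let $v\in C^1(\mathbb R)$ tend to $0$ at $\pm\infty$. Then, for either sign,*
$$\int_{\mathbb R}|(c+q)v\pm v'|^p\ge c^p\int_{\mathbb R}\Big(1+\frac{pq}c\Big)|v|^p .$$

*Proof.* The convex function $|x|^p$ lies above its tangent at $x=cv$, so
$$|(c+q)v\pm v'|^p\ge c^p|v|^p+pc^{p-1}q|v|^p\pm c^{p-1}(|v|^p)' .$$
Integrate over $[-T,T]$ and let $T\to\infty$. ∎

### The substitution

Put
$$t=\log\frac1r,\qquad v_j=r^{a+j}J^{1/p}D_jf,$$
and let $\|\cdot\|$ be the norm of $L^p(\mathbb R\times S,\,dt\,d\theta)$. Then
$$|v_j|^p\,dt\,d\theta=|D_jf|^p\,r^{-\beta-(k-j)p}\,dV. \tag{4}$$

We have $D_{j+1}=\partial_rD_j$ for even $j$, and $D_{j+1}=(\partial_r+\frac{n-1+\kappa}r)D_j$ for odd $j$. Since $r\partial_r=-\partial_t$, the product rule gives
$$v_{j+1}=\begin{cases}-\partial_tv_j-(c_j+\kappa/p)\,v_j,&j\text{ even},\\ -\partial_tv_j+(c_j+\gamma\kappa)\,v_j,&j\text{ odd}.\end{cases} \tag{5}$$
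In both cases the curvature adds a nonnegative term to $c_j$, as the Lemma requires.

Each $v_j$ vanishes for large $r$. By induction, $r^{j-1}D_jf$ is smooth on $[0,\infty)\times S$ for $j\ge1$. Hence, as $r\to0$, we have $v_0=O(r^a)$ and $v_j=O(r^{a+1})$ for $j\ge1$. We may therefore apply the Lemma to (5) for each $\theta$ and integrate over $S$. This gives $\|v_{j+1}\|\ge c_j\|v_j\|$ for $1\le j<k$, so
$$\|v_k\|\ge C\|v_1\|. \tag{6}$$

### Part (i)

Here $c_0=a>0$, so the Lemma also applies with $j=0$:
$$\|v_1\|^p\ge a^p\iint\Big(1+\frac\kappa a\Big)|v_0|^p\,dt\,d\theta .$$
With (4) and (6), this is (i).

### Part (ii)

Here $a=0$, and only $t>0$ matters. Put $y=\log t$ and $u=t^{-\gamma}v_0$. Since $v_0$ is bounded and vanishes near $t=0$, we have $u\to0$ as $y\to\pm\infty$. By (5),
$$-t^{1/p}v_1=\partial_yu+(\gamma+t\kappa/p)\,u .$$
The Lemma in the variable $y$ gives
$$\|v_1\|^p\ge\gamma^p\iint\Big(1+\frac{t\kappa}\gamma\Big)|u|^p\,dy\,d\theta
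=\gamma^p\iint\Big(1+\frac{t\kappa}\gamma\Big)\frac{|v_0|^p}{t^p}\,dt\,d\theta .$$
With (4) and (6), this is (ii).

### Sharpness

Fix a nonzero $\phi\in C_c^\infty(0,\infty)$ and take
$$f=r^{-a}\phi(\varepsilon t)\in C_c^\infty(B\setminus\{o\}),\qquad \varepsilon\downarrow0 .$$
In the variable $\tau=\varepsilon t$, every $v_j$ is supported in the fixed compact set $\operatorname{supp}\phi\times S$. The following $O$-estimates are uniform on this set, and they also hold for each $\tau$-derivative.

On this set $r=e^{-\tau/\varepsilon}$ is exponentially small. The smooth functions $\kappa$ and $J^{1/p}-1$ vanish at $r=0$, so both are $O(\varepsilon^2)$. Thus $v_0=\phi+O(\varepsilon^2)$, and (5) gives
$$v_1=-a\phi-\varepsilon\phi'+O(\varepsilon^2),\qquad v_{j+1}=\pm c_jv_j-\varepsilon\,\partial_\tau v_j+O(\varepsilon^2). \tag{7}$$

If $a>0$, then $v_k=\pm aC\phi+O(\varepsilon)$, so $\|v_k\|/\|v_0\|\to aC$.

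If $a=0$, then $v_k=\pm\varepsilon C\phi'+O(\varepsilon^2)$, so
$$\frac{\|v_k\|}{\|v_0/t\|}\longrightarrow C\,\frac{\|\phi'\|_{L^p(0,\infty)}}{\|\phi/\tau\|_{L^p(0,\infty)}} .$$
The last fraction is the classical Hardy quotient, and it can be made arbitrarily close to $\gamma$. Indeed, for $\phi=\tau^\gamma\chi(\delta\log\tau)$ with $0\ne\chi\in C_c^\infty(\mathbb R)$, it equals $\|\gamma\chi+\delta\chi'\|_{L^p}/\|\chi\|_{L^p}$, which tends to $\gamma$ as $\delta\downarrow0$. ∎

## 3. Correspondence with Nguyen's statements

Theorem numbers refer to the arXiv version of [N].

**Constants.** For $k=1$ the constants are $(\frac{n-p-\beta}p)^p$ and $(\frac{p-1}p)^p$. For $k=2l$,
$$aC=\prod_{i=0}^{l-1}\frac{(n-2p-\beta-2ip)\,(n(p-1)+\beta+2ip)}{p^2}.$$
For $k=2l+1$, replace $\beta$ by $\beta+p$ in this product and multiply by $(n-p-\beta)/p$. In the critical case,
$$C=\prod_{i=0}^{l-1}(n-2i-2)\times\begin{cases}2^{l-1}(l-1)!,&k=2l,\\ 2^l\,l!,&k=2l+1.\end{cases}$$
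These are the constants of [N]. The restriction $p<n/k$ made there is not needed.

For odd $k$ we use the range stated in the introduction of [N]. The lower bound $n-n(p+1)$ in Theorem 4.5(ii) there is a misprint. At $\beta=n-(n+1)p$ we have $c_{k-2}=0$, and (7) shows that no positive constant works.

**Curvature remainders.** These follow by inserting (1) into Theorem 1. The versions with denominator $\pi^2+br^2$ then follow from
$$x\coth x-1=\sum_{i\ge1}\frac{2x^2}{x^2+\pi^2i^2}\ge\frac{2x^2}{x^2+\pi^2}\sum_{i\ge1}\frac1{i^2}\ge\frac{3x^2}{x^2+\pi^2}.$$

**Terms involving $\partial_rf$.** For $k=2$, keeping the curvature term when the Lemma is applied with $j=1$ gives
$$\int\frac{|Lf|^p}{r^\beta}\,dV\ge\int\big(c_1^p+(p-1)c_1^{p-1}\kappa\big)\frac{|\partial_rf|^p}{r^{\beta+p}}\,dV,\qquad c_1=\frac{n(p-1)+\beta}p. \tag{8}$$
This step needs only $c_1>0$ and $a>-1$, that is, $n(1-p)<\beta<n-p$. The constant $c_1^p$ is sharp, because (7) gives $\|v_2\|/\|v_1\|\to c_1$ for every such $a$. This is [N, Theorem 4.2]. Using (8) in place of (6) gives the additional remainders in [N, Theorems 4.3 and 4.4].

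**Full gradient.** The first-order inequalities for $\nabla f$ follow from $|\partial_rf|\le|\nabla f|$. They remain sharp because our test functions are radial.

This covers every theorem in Sections 3 and 4 of [N].

## 4. Proof of Theorem 2

Primes now denote $\partial_r$. Put $s=\sinh r$ and $m=(n-1)/2$. On $\mathbb H^n$,
$$dV=s^{2m}\,dr\,d\theta,\qquad Lf=s^{-2m}(s^{2m}f')',\qquad \Delta=L+s^{-2}\Delta_S .$$
Regard $g=\nabla_Sf$ as an $\mathbb R^n$-valued function, and set
$$w=\frac{r^{-\beta/2}}s,\qquad h=wg,\qquad \eta=-\frac{w'}w=\coth r+\frac\beta{2r}.$$

Assume that $\beta<n-2$ or that $f$ vanishes near $o$. Near $o$, the functions $g$ and $\Delta_Sf$ are $O(r)$, while $g'=O(1)$ and $Lf=O(1/r)$. So all the integrals below converge. The boundary terms at $o$ are $O(r^{n-2-\beta})$ or zero, and they vanish in the limit.

### The inequality

The difference of the two sides of (2) is
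$$Q=\int\big(|\Delta f|^2-|Lf|^2\big)r^{-\beta}\,dV=\int\frac{w^2}{s^2}|\Delta_Sf|^2\,dV+2\int w^2\,Lf\,\Delta_Sf\,dV .$$
The first nonzero eigenvalue of $-\Delta_S$ is $2m$, so
$$\int_S|\Delta_Sf|^2\,d\theta\ge2m\int_S|g|^2\,d\theta. \tag{9}$$
Integrating by parts in $\theta$ and then in $r$ gives
$$\int w^2Lf\,\Delta_Sf\,dV=\int g'\cdot(w^2g)'\,dV=\int(h'+\eta h)\cdot(h'-\eta h)\,dV .$$
Therefore
$$\frac Q2\ge\int\Big(|h'|^2+\Big(\frac m{s^2}-\eta^2\Big)|h|^2\Big)dV .$$

Now complete the square with $X=m\coth r-\frac1{2r}$. Integration by parts gives
$$\int|h'+Xh|^2\,dV=\int\Big(|h'|^2+\big(X^2-X'-2mX\coth r\big)|h|^2\Big)dV,$$
and
$$X^2-X'-2mX\coth r=\frac m{s^2}-m^2\coth^2r-\frac1{4r^2}.$$
The terms $m/s^2$ cancel, and we obtain
$$\frac Q2\ge\int\Big(|h'+Xh|^2+\frac{P(r\coth r)}{4r^2}\,|h|^2\Big)dV,\qquad P(x)=(n-1)^2x^2+1-(2x+\beta)^2. \tag{10}$$

Since $r\coth r\ge1$, inequality (2) holds whenever $P\ge0$ on $[1,\infty)$. In that case equality forces $h'+Xh=0$ on each ray. As $h$ vanishes for large $r$, it then vanishes identically, so $f$ is radial. Radial functions clearly give equality.

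If $n\ge3$ and $-n-1\le\beta\le n-3$, then $|2x+\beta|\le(n-1)x$ for $x\ge1$, so $P\ge1$ there. **This already proves Nguyen's comparison theorem, on a larger range.**

### The exact range

Suppose (3) holds. Then $\beta+2<n$, the polynomial $P$ is convex, and $P(1)\ge0$. Moreover,
$$P'(1)=2(n-1)^2-4(\beta+2)\ge0 .$$
Indeed, this equals $-4\beta$ when $n=3$, and it exceeds $2(n-1)^2-4n>0$ when $n\ge4$. Thus $P\ge0$ on $[1,\infty)$, and (2) holds with the stated equality case.

Suppose (3) fails. Then either $P(1)<0$, or $P(x)\to-\infty$ as $x\to\infty$. The latter happens when $n=2$, and when $n=3$ and $\beta>0$. In either case there is $\delta>0$ such that $P(e^y\coth e^y)\le-\delta$ for all $y$ in a half-line. Take
$$f=w^{-1}r^{1/2}s^{-m}\,z(\log r)\,\theta_1,\qquad z\in C_c^\infty(\mathbb R).$$
The coordinate function $\theta_1$ is an eigenfunction of $-\Delta_S$ with eigenvalue $2m$, so (9) and (10) are equalities. Hence $Q$ is a positive multiple of
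$$\int_{\mathbb R}\Big(4\Big(\frac{dz}{dy}\Big)^2+P(e^y\coth e^y)\,z^2\Big)dy .$$
Let $z(y)=\phi(\pm\varepsilon y)$ with $0\neq\phi\in C_c^\infty(0,\infty)$, choosing the sign to match the half-line. For small $\varepsilon$ the integral is at most $4\varepsilon\|\phi'\|_{L^2}^2-\delta\varepsilon^{-1}\|\phi\|_{L^2}^2$, which is negative. So (2) fails. ∎

**Corollary.** *On $\mathbb H^n$ with $n\ge3$, Theorem 1 for $k=p=2$ holds with $\Delta$ in place of $L$ throughout its range $-n<\beta\le n-4$, with the same sharp constants.*

*Proof.* This range lies in (3), and the test functions of Section 2 are radial. ∎

## References

- [BGG] E. Berchio, D. Ganguly, G. Grillo, *Sharp Poincaré–Hardy and Poincaré–Rellich inequalities on the hyperbolic space*, arXiv:1507.02550.
- [BGR] E. Berchio, D. Ganguly, P. Roychowdhury, *Hardy–Rellich and second order Poincaré identities on the hyperbolic space via Bessel pairs*, Calc. Var. 61 (2022), 130.
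- [BMO] N. Bez, S. Machihara, T. Ozawa, *Revisiting the Rellich inequality*, arXiv:2209.02928.
- [C] G. Carron, *Inégalités de Hardy sur les variétés riemanniennes non-compactes*, J. Math. Pures Appl. 76 (1997).
- [CM] P. Caldiroli, R. Musina, *Rellich inequalities with weights*, arXiv:1103.6184.
- [DH] E. B. Davies, A. M. Hinz, *Explicit constants for Rellich inequalities in $L_p(\Omega)$*, Math. Z. 227 (1998).
- [FKK] C. Farkas, S. Kajántó, A. Kristály, *Sharp spectral gap estimates for higher-order operators on Cartan–Hadamard manifolds*, arXiv:2307.02911.
- [FLLM] J. Flynn, N. Lam, G. Lu, S. Mazumdar, *Hardy's identities and inequalities on Cartan–Hadamard manifolds*, arXiv:2103.12788.
- [GHL] S. Gallot, D. Hulin, J. Lafontaine, *Riemannian Geometry*, 3rd ed., Springer, 2004.
- [H] Y. C. Huang, *Rellich inequality via radial dissipativity*, arXiv:2305.05539.
- [KKPZ] S. Kajántó, A. Kristály, I. R. Peter, W. Zhao, *A generic functional inequality and Riccati pairs: an alternative approach to Hardy-type inequalities*, arXiv:2303.09965.
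- [KO] I. Kombe, M. Özaydin, *Improved Hardy and Rellich inequalities on Riemannian manifolds*, Trans. Amer. Math. Soc. 361 (2009), 6191–6203.
- [MOW] S. Machihara, T. Ozawa, H. Wadade, *Remarks on the Rellich inequality*, arXiv:1611.03625.
- [Mu] R. Musina, *Weighted Sobolev spaces of radially symmetric functions*, arXiv:1206.6957.
- [N] V. H. Nguyen, *Sharp Hardy and Rellich type inequalities on Cartan–Hadamard manifolds and their improvements*, arXiv:1708.09306.
- [YSK] Q. Yang, D. Su, Y. Kong, *Hardy inequalities on Riemannian manifolds with negative curvature*, Commun. Contemp. Math. 16 (2014).
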